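\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}[section]
\newenvironment{proof}{\noindent{\bf Proof:}\newline}{\hfill$\Box$\medskip}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{The Pure Singularity Property by Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterates of a critical circle homeomorphism along a chain of disjoint
intervals are considered. By a theorem of \'Swi\c{a}tek, the steps taken
outside a symmetric neighborhood of the critical point can be made affine
at the cost of an error $K_1K_2^{\sqrt{\kappa-\lambda}}$ in the Poincar\'e
model, where $\kappa-\lambda$ counts the dynamical scales between the
neighborhood and the chain.

We give a short proof, based on one coupling step, which also removes the
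square root.
\end{abstract}

\section{Introduction}
\subsection{Review of results and techniques}

The nonlinearity $f''/f'$ of a critical circle map has integral zero over
the complement of an arc at whose ends $f'$ takes equal values. A long
chain of small intervals should sample this complement almost evenly, so
the distortion which it collects there should cancel. The ``pure
singularity property'', the Main Theorem of \cite{sw}, makes this precise.

\subparagraph{The original argument.}
In \cite{sw} the steps outside the arc are first compared with
linear-fractional maps, by way of maps of constant nonlinearity. A
reshuffling procedure and a deformation argument then reduce the theorem to
a bound on sums of nonlinearities. The longest part shows that the chain
has nearly the same density in all elements of a dynamical partition. It
follows the ratio $1+v$ of the extreme densities through a number of
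alternatives. To compare two elements, one descends about $|\log v|$
levels, until the iterate joining them is almost affine. This descent is
responsible for the square root.

\paragraph{What can be avoided.}
We keep the derivative of that iterate as a weight, and measure the density
of the chain against all weights with a bounded logarithmic derivative.
Every such weight contains a definite multiple of one that is carried onto
a fixed reference interval. What is left after subtracting it is again a
weight, a bounded number of levels further down. The range of the densities
therefore contracts geometrically (Proposition~\ref{prop:main}). No case
analysis is involved. The reduction to sums of nonlinearities shrinks to a
Taylor expansion and a one-line recursion.

No lemma of \cite{sw} is used. As in that paper, we rely on the bounded
geometry of dynamical partitions, due to \'Swi\c{a}tek and Herman
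\cite{sw88,her}. Its proof is recalled in an appendix, because the usual
references assume an irrational rotation number and the theorem does not.

\paragraph{Earlier work.}
The Poincar\'e model, the reduction to sums of nonlinearities, and the idea
of comparing densities through the approximate invariance of the chain all
come from \cite{sw}. Subtracting a common part is Doeblin's coupling
method. Its use with cones of regular densities is standard for expanding
maps, see \cite{liv,you}.

For circle diffeomorphisms, mixing along dynamical partitions goes back to
Khanin and Sinai \cite{ks}. Cunha and Smania \cite{cs} treated maps with
breaks and also arrived at a square root in the exponent. Exponential rates
without critical points were obtained by Khanin and Teplinsky \cite{kt} and
by Ghazouani and Ulcigrai \cite{gu}. For critical maps, the property is
applied with its original rate in \cite{gs}, and a related qualitative
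result is the uniqueness of automorphic measures \cite{dfgn}. We know of no
earlier proof of the theorem other than the one in \cite{sw}.

\subsection{The Poincar\'e model}

The coordinate $s=\log\frac{x-a}{b-x}$ identifies an interval $(a,b)$ with
the real line. If $G$ is an increasing diffeomorphism between two
intervals, $\Po(G)$ denotes $G$ written in these coordinates. The operator
$\Po$ respects composition and sends affine maps to the identity. Write
$\langle x,y\rangle=\frac{G(y)-G(x)}{y-x}$ for the mean of $G'$ between $x$
and $y$. Directly from the definition,
\begin{equation}\label{eq:P}
\Po(G)(s)-s=\log\frac{\langle a,x\rangle}{\langle x,b\rangle}\;,\qquad
\Po(G)'(s)=\frac{G'(x)\,\langle a,b\rangle}
{\langle a,x\rangle\langle x,b\rangle}\;.
\end{equation}

\section{Compositions with cancelling displacements}

The next lemma replaces the Cancellation Lemma of \cite{sw}. It says that
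some factors can be deleted from a composition if their displacements
nearly cancel.

\begin{lem}\label{lem:cancel}
Let $\psi_0,\dots,\psi_{m-1}$ be increasing diffeomorphisms of the line,
$\Lambda_i=\sup|\log\psi_i'|$, and $E\subset\{0,\dots,m-1\}$. Starting from
$s_0=t_0$, put $s_{i+1}=\psi_i(s_i)$ for all $i$, and put $t_{i+1}=t_i$ for
$i\in E$, $t_{i+1}=\psi_i(t_i)$ for $i\notin E$. Let
\[ b_k=\sum_{i\in E,\ i<k}(s_{i+1}-s_i)\;,\qquad
\Delta=\max_{k\le m}|b_k|\;.\]
Then $|s_m-t_m|\le\Delta\exp\sum_{i\notin E}\Lambda_i$.
\end{lem}
\begin{proof}
Set $e_k=s_k-t_k-b_k$, so that $e_0=0$. If $k\in E$, then $e_{k+1}=e_k$.
Otherwise, the mean value theorem gives $e_{k+1}=ce_k+(c-1)b_k$, where $c$
is a value of $\psi_k'$. Hence
\[ |e_{k+1}|+\Delta\le \exp(\Lambda_k)\,(|e_k|+\Delta)\;.\]
Finally, $|s_m-t_m|\le|e_m|+\Delta$.
\end{proof}

\section{Pure Singularity Property}
\subsection{Assumptions and the statement}

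\paragraph{The maps.}
Let $f$ be an orientation-preserving $C^3$ homeomorphism of
$\mathbb{R}/\mathbb{Z}$ whose only critical point, $0$, is of polynomial
type. That is, in $C^3$ coordinates near $0$ and $f(0)$ the map is
$x\mapsto x|x|^{\beta-1}$ with $\beta>1$. Let $d$ denote the distance from
$0$ on the circle, for points as well as for intervals. Put $\nu=f''/f'$,
and let $Sf=\nu'-\nu^2/2$ be the Schwarzian derivative. The chain rule
provides a number $B>2$ such that
\begin{equation}\label{eq:B}
B^{-1}d^{\beta-1}\le f'\le Bd^{\beta-1}\;,\qquad
|\nu|\le B/d\;,\qquad |\nu'|\le B/d^2\;,
\end{equation}
and such that, on each of the two arcs where $0<d<1/B$, we have $Sf\le0$
and $f'$ is strictly monotone.

A constant is {\bf uniform} if it depends only on $\beta$ and $B$. This is
our explicit form of the dependence on the global distortion of $f$. In
particular, uniform constants do not depend on the rotation number. The
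symbols $\lesssim$, $\asymp$, $O(\cdot)$ and the word ``comparable'' always
refer to uniform constants.

\paragraph{Combinatorics.}
We also write $f$ for the lift with rotation number $\rho\in(0,1)$. Let
$N\le\infty$ be the length of the continued fraction of $\rho$, with last
quotient at least $2$ if $N<\infty$. Its convergents are $p_n/q_n$,
$0\le n\le N$, with $q_0=1$. Put $g_n=f^{q_n}-p_n$, and let $[x,y]$ be the
interval between $x$ and $y$ in either order.

Whether or not $\rho$ is rational, $f^k(x)-x-j$ has the sign of $k\rho-j$
whenever the latter is not zero. So the usual order relations for the
rotation carry over to $f$. For example, if $n<N$, then $q_{n+1}$
consecutive points of an orbit of the rotation leave gaps of length at
least $|q_n\rho-p_n|$ and less than twice that. Consequently:
\begin{equation}\label{eq:count}
\parbox{0.82\textwidth}{of any $q_{n+1}$ consecutive points of an orbit of
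$f$, counted with their integer translates, at most two lie in
$[y,g_ny]$ and at least one lies in $[y,g_n^2y]$.}
\end{equation}

\paragraph{Terminology.}
The following notions are those of \cite{sw}. A {\bf chain} is a sequence
of open intervals $J_i=f^i(J_0)$, $0\le i\le m$. An interval has
{\bf fineness of order} $j\ge1$ if $j-1$ is the largest $i$ for which it
contains no pair of points $x,f^{q_i}(x)$. All images and preimages of an
interval share its fineness. A {\bf symmetric neighborhood} is an open arc
$U\ni0$ such that $f'$ has the same value at its two ends.

The {\bf approximate map} $\phi:J_0\to J_m$ is the composition of the maps
$J_i\to J_{i+1}$ equal to $f$ when $J_i\subset U$, and increasing affine
otherwise.

\paragraph{Main Theorem.}
\begin{em}
There are uniform constants $K_0$, $K_1$ and $K_2<1$ with the following
property. Let $J_0,\dots,J_m$ be a chain of disjoint intervals which omit
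$0$ and have fineness of order $\kappa\le N$. Let $U$ be a symmetric
neighborhood with fineness of order $\lambda<\kappa$. If
$\kappa-\lambda\ge K_0$, then
\[ \|\Po(f^m|J_0)-\Po(\phi)\|_{C^0}\le K_1K_2^{\kappa-\lambda}\;.\]
For the remaining values $0<\kappa-\lambda<K_0$, the same holds with $K_1R$
added on the right. Here $R$ is the integral of $|\nu|$ over the intervals
of the chain, at most two, which contain an end of $U$.
\end{em}

\subparagraph{A comment.}
The exponent in \cite{sw} is $\sqrt{\kappa-\lambda}$, so our bound is
stronger. Disjointness is assumed there at the start of the proof, and it
is part of the statement as quoted in \cite{gs}. The term $R$ is a
correction to the original wording. The argument of \cite{sw} works a
uniform number of levels below $U$, and when $\kappa-\lambda$ is very small
the left-hand side can actually be infinite. An example is given in
Section~\ref{sec:remarks}.

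\subsection{Outline of the proof}

We apply Lemma~\ref{lem:cancel} to the maps $\Po(f|J_i)$. Each of them is
close to the translation by $-\frac12\int_{J_i}\nu$, so $\Delta$ is
governed by the integrals of $\nu$ over initial parts of the chain outside
$U$. The main estimate shows that such a part is spread evenly with respect
to Lebesgue measure. An integration by parts then finishes the proof.

\section{Proof of the Main Theorem}
\subsection{Bounded geometry}

\paragraph{Dynamical partitions.}
For $n<N$ put $I_n=[0,g_n(0)]$, $h_n=|I_n|$ and $\delta_n(x)=|g_nx-x|$. For
$n\le N-2$, the partition $D_n$ of the circle consists of the {\bf lengthy}
elements $f^i(I_n)$, $0\le i<q_{n+1}$, and the {\bf short} elements
$f^i(I_{n+1})$, $0\le i<q_n$. In $D_{n+1}$ the short elements become
lengthy, while each $f^i(I_n)$ is subdivided, its two extreme pieces being
$f^i(I_{n+2})$ and $f^{i+q_n}(I_{n+1})$.

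\begin{fact}[\'Swi\c{a}tek, Herman]\label{fact}
\mbox{}
\begin{itemize}
\item[(a)] $h_0\asymp1$, and $\delta_n(g_nx)\asymp\delta_n(x)$ for all $x$
and $n<N$.
\item[(b)] Adjacent elements of $D_n$ have comparable lengths.
\item[(c)] An element of $D_n$ is comparable to its extreme pieces in
$D_{n+1}$.
\end{itemize}
\end{fact}

See \cite[Section 3]{dfdm} or the appendix. From now on
\[ \ell=\kappa-2\;,\qquad h=h_\ell\;,\]
and only the partitions $D_0,\dots,D_\ell$ are used. We note three
consequences of the Fact.

First, every element is subdivided within two steps, and each piece misses
one of the two extreme pieces. So for a uniform $\theta<1$,
\begin{equation}\label{eq:shrink}
|X'|\lesssim\theta^k|X|\qquad\mbox{if } X'\in D_{n+k},\ X\in D_n,\
X'\subset X\;.
\end{equation}
Second, an element $X\in D_n$ other than $I_n,I_{n+1}$ is separated from
$0$ by its neighbors, and also by $I_n$ and $I_{n+1}$. Thus
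$d(X)\gtrsim|X|+h_n$. In particular, $|X|\lesssim h_n+d(X)$ for every
$X\in D_n$.

Third, $h_0\asymp1$ and $h_{n+1}\asymp h_n$. So any number between $h_n$
and $1$, up to uniform factors, is comparable to some $h_j$ with $j\le n$.
Also, for every sufficiently small uniform $\alpha\in(0,1)$,
\begin{equation}\label{eq:alpha}
\theta^{n-j}\le(h_n/h_j)^\alpha\qquad(j\le n)\;.
\end{equation}

\paragraph{Sizes of intervals.}
Call an interval {\bf $n$-fine} if two adjacent elements of $D_n$ cover it.
Write $\ep(J)=|J|/d(J)$.

\begin{lem}\label{lem:size}
An $n$-fine interval $J$ satisfies
$|J|\lesssim h_n^\alpha\,(h_n+d(J))^{1-\alpha}$. For a family of $n$-fine
intervals with disjoint interiors and $d(J)\ge u\gtrsim h_n$,
\[ \sum\ep(J)^2\lesssim(h_n/u)^\alpha\;.\]
\end{lem}
\begin{proof}
One of the two covering elements, $X$, has $d(X)\le d(J)$, and
$|J|\lesssim|X|$. Take $j\le n$ with $h_j\asymp h_n+d(X)$. The element of
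$D_j$ containing $X$ has length $\lesssim h_j$. By (\ref{eq:shrink}) and
(\ref{eq:alpha}), $|X|\lesssim h_n^\alpha h_j^{1-\alpha}$, which is the
first claim.

For a member of the family this gives
$\ep(J)\lesssim(h_n/d(J))^\alpha\lesssim1$. Hence $d\asymp d(J)$ on $J$,
and $\ep(J)^2\lesssim h_n^\alpha\int_Jd^{-1-\alpha}$. The sum is therefore
$\lesssim h_n^\alpha\int_{\{d\ge u\}}d^{-1-\alpha}\lesssim(h_n/u)^\alpha$.
\end{proof}

\paragraph{The chain and the neighborhood.}
We extend the notation $J_i=f^i(J_0)$ to all $i\ge0$. Let $u$ be the
distance from $0$ to the complement of $U$.

\begin{lem}\label{lem:chain}
\mbox{}
\begin{itemize}
\item[(a)] Every $J_i$ is $\ell$-fine, and
$\sum_{i\le m}\min(1,\ep(J_i)^2)\lesssim1$.
\item[(b)] $|U|\asymp u$ and $h/u\lesssim\theta^{\kappa-\lambda}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $V_n=[g_n^{-1}(0),g_n(0)]$. By Fact~\ref{fact}(a), both parts into
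which $0$ divides $V_n$ are comparable to $h_n$.

(a) Each element of $D_\ell$ contains an arc $[x,g_{\kappa-1}x]$, and $J_i$
does not. So $J_i$ contains at most one endpoint of the partition and is
$\ell$-fine. Since $J_{q_\kappa}$ meets $J_0$, disjointness gives
$m<q_\kappa$. By (\ref{eq:count}), at most four intervals of the chain lie
in $V_{\kappa-1}$, and at most two more contain its ends. All the others
have $d(J_i)\gtrsim h$, and Lemma~\ref{lem:size} applies to them.

(b) By (\ref{eq:B}), the ends of $U$ are at comparable distances from $0$.
If both distances are below $1/B$, the monotonicity of $f'$ puts the ends
on opposite sides of $0$. In either case $|U|\asymp u$.

Write $g=g_\lambda$. For some $y$, the arc $U$ contains $[y,gy]$ or the
complementary arc. The latter contains $[gy,g^2y]$, because
$|q_\lambda\rho-p_\lambda|<1/2$ for $\lambda\ge1$. So we may assume
$[y,gy]\subset U$. If $U\subset V_\lambda$, then
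$I_\lambda\subset[g^{-1}y,g^2y]$, whence
$h_\lambda\lesssim\delta_\lambda(y)\le|U|$. If not, $U$ contains one of the
two parts of $V_\lambda$, and again $h_\lambda\lesssim|U|$. Finally,
$h\lesssim\theta^{\kappa-\lambda}h_\lambda$ by (\ref{eq:shrink}) if
$\lambda\le\ell$, and by Fact~\ref{fact}(b) if $\lambda=\ell+1$.
\end{proof}

\subsection{Distortion}

\paragraph{A single step.}
\begin{lem}\label{lem:step}
Let $J=(a,b)$ omit $0$, and put $\ep=\ep(J)$, $\psi=\Po(f|J)$. Then
$|\log\psi'|\lesssim\min(1,\ep^2)$. If $\ep<\infty$, then also
\[ \psi(s)-s=-\frac12\int_J\nu+O(\ep^2)\;.\]
\end{lem}
\begin{proof}
Suppose $\ep<\infty$, and let $\bar\nu$ be the mean of $\nu$ on $J$. By
(\ref{eq:B}), $|\bar\nu||J|\le B\ep$ and
$\log f'(x)=c+\bar\nu x+O(\ep^2)$ on $J$, for some constant $c$. Averaging
$f'$ and using $0\le\log(\sinh z/z)\le z^2/6$, we get
\[ \log\langle x,y\rangle=c+\bar\nu\,\frac{x+y}2+O(\ep^2)\;.\]
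Substitution into (\ref{eq:P}) yields
$\psi(s)-s=-\bar\nu|J|/2+O(\ep^2)$ and $\log\psi'=O(\ep^2)$.

It remains to see that $\psi'\asymp1$ for every $\ep\le\infty$. By
(\ref{eq:B}),
\begin{equation}\label{eq:mean}
\langle x,y\rangle\asymp\max_{[x,y]}d^{\beta-1}\;.
\end{equation}
As $d$ is unimodal on $J$, one of its maxima over $[a,x]$ and $[x,b]$
equals $d(x)$, and the other is its maximum over $[a,b]$. Now use
(\ref{eq:P}).
\end{proof}

\paragraph{Iterates between lengthy elements.}
This is a form of the classical Koebe estimate.

\begin{lem}\label{lem:tower}
There is a uniform $L$ with the following property. Let $n<\ell$,
$X_k=f^k(I_n)$ and $1\le i\le j<q_{n+1}$. Then $G=f^{j-i}$ satisfies
$|G''|\le LG'/|X_i|$ on $X_i$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:size}, $\sum_{1\le k<q_{n+1}}\ep(X_k)^2\lesssim1$. So
Lemma~\ref{lem:step} shows that $\Po(G)'\asymp1$ and that $\Po(G)$ is
within a uniform distance of a translation. By Fact~\ref{fact}(c), the
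point $f^k(g_{n+2}(0))$ divides $X_k$ into comparable parts, and $G$ takes
this point of $X_i$ to that of $X_j$. Therefore $\Po(G)-\mathrm{id}$ is
uniformly bounded. The first formula in (\ref{eq:P}) makes
$\langle a,x\rangle$, $\langle x,b\rangle$ and their weighted mean
$\langle a,b\rangle$ comparable, where $X_i=[a,b]$. The second then gives
$G'\asymp|X_j|/|X_i|$.

Apply this to each intermediate iterate. Since $|Sf|\lesssim d^{-2}$, the
chain rule for the Schwarzian gives
\[ |SG|\lesssim\sum_{i\le k<j}\frac1{d(X_k)^2}\,\frac{|X_k|^2}{|X_i|^2}
\lesssim\frac1{|X_i|^2}\;.\]
The function $y=(G')^{-1/2}$ is comparable to a constant $y_0$ and solves
$y''=-\frac12(SG)\,y$. By the mean value theorem, $|y'|\lesssim y_0/|X_i|$
at some point. The bound on $y''$ extends this to all of $X_i$, and
$G''/G'=-2y'/y$.
\end{proof}

\subsection{Main estimate}

Fix $k\le m$ and put $A=J_0\cup\dots\cup J_{k-1}$.

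\begin{prop}\label{prop:main}
There is a uniform $\gamma<1$ such that for all $n\le\ell$ and $X\in D_n$,
\[ \left|\frac{|A\cap X|}{|X|}-|A|\right|\lesssim\gamma^{\ell-n}\;.\]
\end{prop}

\begin{proof}
A {\bf weight of level $n$} is a function $w\ge0$ with $\int w=1$ which,
inside each $X\in D_n$, is $C^1$ and satisfies $|w'|\le Lw/|X|$. On any one
element, such a function either vanishes or varies by a factor of at most
$e^L$. Let $\omega_n\le1$ be the diameter of the set of numbers $\int_Aw$,
as $w$ ranges over the weights of level $n$. Both $1$ and ${\bf1}_X/|X|$
are weights, so it is enough to prove $\omega_n\lesssim\gamma^{\ell-n}$.

We will find uniform $\eta>0$ and $\tau\ge3$ for which
\begin{equation}\label{eq:rec}
\omega_n\le(1-\eta)\,\omega_{n+\tau}+O(\theta^{\ell-n})\qquad
(n+\tau\le\ell)\;.
\end{equation}
Downward induction on $n$ then gives the claim, for any
$\gamma\in(\theta,1)$ with $\gamma^\tau>1-\eta$.

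Every weight is a convex combination of weights supported on single
elements. So let $w$ be a weight of level $n$ supported on $X\in D_n$. Take
as the reference interval the last lengthy element of $D_{n+2}$,
\[ Z=f^{q_{n+3}-1}(I_{n+2})\;.\]

\subparagraph{The coupling step.}
The element $X$ is a lengthy element $f^j(I_{n+1})$ of $D_{n+1}$, or has
one as an extreme piece. That element in turn has the extreme piece
$Y=f^{j+q_{n+1}}(I_{n+2})$. Thus $Y\subset X$ is a lengthy element of
$D_{n+2}$ other than $I_{n+2}$, and $|Y|\ge c|X|$ with $c$ uniform. Let
$f^t$ carry $Y$ onto $Z$ through lengthy elements, and put
\[ v={\bf1}_Y\,(f^t)'/|Z|\;.\]
By Lemma~\ref{lem:tower}, $v$ is a weight of level $n+2$.

We have $v\le e^L/|Y|$, and $w\ge e^{-L}/|X|$ on $X$. Hence
$\eta v\le w/2$ for $\eta=ce^{-2L}/2$. Write
\begin{equation}\label{eq:split}
w=\eta v+(1-\eta)\tilde w\;.
\end{equation}
Then $\int\tilde w=1$ and $(1-\eta)\tilde w\ge w/2$. Except at the ends of
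$X$ and $Y$,
\[ (1-\eta)|\tilde w'|\le\frac{Lw}{|X|}+\frac{L\eta v}{|Y|}
\le\frac{3Lw}{2|Y|}\le(1-\eta)\frac{3L\tilde w}{|Y|}\;.\]
By (\ref{eq:shrink}), there is a uniform $\tau\ge3$ such that the elements
of $D_{n+\tau}$ in $X$ are no longer than $|Y|/3$. So $\tilde w$ is a
weight of level $n+\tau$.

\subparagraph{The common part.}
A change of variables gives $\int_Av=|f^t(A)\cap Z|/|Z|$. The sets $A$ and
$f^t(A)$ differ only within the intervals $J_i$ and $J_{k+i}$ with
$0\le i<t$. At most four of these meet the interior of $Z$. Indeed, the
sets $f^{-i}(Z)$, $0\le i<t$, are distinct elements of $D_{n+2}$, and each
of the $\ell$-fine intervals $J_0$, $J_k$ meets the interiors of at most
two of them. Each of the four covers a part of $Z$ of length
$O(\theta^{\ell-n}|Z|)$, by (\ref{eq:shrink}). Thus (\ref{eq:split}) yields
\[ \int_Aw=\eta\,\frac{|A\cap Z|}{|Z|}+(1-\eta)\int_A\tilde w
+O(\theta^{\ell-n})\;.\]
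The first term does not depend on $w$, and (\ref{eq:rec}) follows.
\end{proof}

\subsection{The conclusion}

Decrease $\alpha$ so that (\ref{eq:alpha}) also holds with $\gamma$ in
place of $\theta$. Recall that $u\gtrsim h$ by Lemma~\ref{lem:chain}(b).

\paragraph{The nonlinearity cancels.}
The function $\Phi(x)=\int_0^x({\bf1}_A-|A|)$ is well defined on the
circle. For $x\notin U$, choose $n\le\ell$ with
$h_n\asymp\sqrt{h\,d(x)}$. The shorter arc from $0$ to $x$ consists of
whole elements of $D_n$ and a part of one more. Using
Proposition~\ref{prop:main} for the former and Lemma~\ref{lem:size} for the
latter, we get
\[ |\Phi(x)|\lesssim(h/h_n)^\alpha d(x)+h_n^\alpha d(x)^{1-\alpha}
\asymp h^{\alpha/2}d(x)^{1-\alpha/2}\;.\]
Since $U$ is symmetric, $\nu=(\log f')'$ has integral zero over the
complement $U^c$. Integration by parts and (\ref{eq:B}) now give
\begin{equation}\label{eq:nu}
\Big|\int_{A\setminus U}\nu\Big|=\Big|\int_{U^c}\Phi'\nu\Big|
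\le\sum_{\partial U}|\Phi\nu|+\int_{U^c}|\Phi\nu'|
\lesssim(h/u)^{\alpha/2}\;.
\end{equation}

\paragraph{End of the proof.}
Apply Lemma~\ref{lem:cancel} with $\psi_i=\Po(f|J_i)$ and
$E=\{i<m:J_i\not\subset U\}$. Then $s_m=\Po(f^m|J_0)(s_0)$ and
$t_m=\Po(\phi)(s_0)$. By Lemmas \ref{lem:step} and \ref{lem:chain}(a),
$\sum\Lambda_i\lesssim1$.

If $J_i$ is disjoint from $U$, then
$s_{i+1}-s_i=-\frac12\int_{J_i}\nu+O(\ep(J_i)^2)$. By Lemma~\ref{lem:size},
these errors add up to $O((h/u)^\alpha)$. For any other $i\in E$, the
interval $J_i$ contains an end of $U$, and
$|s_{i+1}-s_i|\le\int_{J_i}|\nu|$ by (\ref{eq:P}). Hence, for every
$k\le m$,
\[ b_k=-\frac12\int_{A\setminus U}\nu+O\big((h/u)^\alpha+R\big)\;.\]
Together with (\ref{eq:nu}), this proves
\[ \|\Po(f^m|J_0)-\Po(\phi)\|_{C^0}\lesssim(h/u)^{\alpha/2}+R\;,\]
and $h/u\lesssim\theta^{\kappa-\lambda}$. We take $K_2=\theta^{\alpha/2}$.

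Finally, if $J_i$ contains an end of $U$, then $d(J_i)\lesssim u$, and so
$|J_i|\lesssim h^\alpha u^{1-\alpha}$. Once $\kappa-\lambda$ is at least a
uniform $K_0$, this length is at most $u/2$. Then $d(J_i)\ge u/2$, and
$R\lesssim(h/u)^\alpha$ is absorbed in the first term. The Main Theorem is
proved. \hfill$\Box$

\subsection{Final remarks}\label{sec:remarks}

\paragraph{Inverse branches.}
Since $\sum\Lambda_i\lesssim1$, the map $\Po(f^m|J_0)$ is uniformly
bi-Lipschitz. So the theorem also holds for the inverses of $f^m$ and
$\phi$.

\paragraph{Why $R$ cannot be left out.}
Let $\rho$ be irrational and $n$ large. The interior $J_0$ of $I_n$ has
fineness of order $\kappa=n+1$. Choose a symmetric neighborhood $U$ with
one end in $J_0$, close to $g_n(0)$. It contains an arc $[y,g_ny]$ with $y$
just on the other side of $0$, so $\lambda\le n<\kappa$. For the chain
$J_0,J_1$ the map $\phi$ is affine. But $\Po(f|J_0)-\mathrm{id}$ is
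unbounded by (\ref{eq:P}), because $f'(0)=0$.

\appendix
\section{Proof of Fact~\ref{fact}}

This is the known argument of \'Swi\c{a}tek and Herman, in an arrangement
close to \cite[Section 3]{dfdm}. We include it to show that it covers
rational $\rho$ and gives uniform constants.

\paragraph{The cross-ratio inequality.}
For three consecutive intervals with union $T$, let
\[ Cr=\frac{|T_1|\,|T_3|}{|T_1\cup T_2|\,|T_2\cup T_3|}\;.\]
By (\ref{eq:mean}), one application of $f$ multiplies $Cr$ by at most a
uniform factor. If $T\subset\{0<d<1/B\}$, the factor is at most $1$, since
$Sf\le0$ there (see \cite[Chapter IV]{dmvs}). If $T\subset\{d>1/(2B)\}$, it
is $\exp O(|T|)$, since $\log f'$ is Lipschitz there. Any other $T$
contains one of the three points where $d=0$ or $d=1/B$.

Now let $n<N$, $T\subset[x,g_n^3x]$ and $k\le2q_{n+1}$. By
(\ref{eq:count}), the intervals $f^i(T)$, $i<k$, cover the circle with
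bounded multiplicity. So $f^k$ multiplies $Cr$ by at most a uniform factor.

\paragraph{Part (a).}
Write $g=g_n$ and $\delta=\delta_n$. Let $c(x)$ be the cross-ratio
determined by $g^{-1}x,x,gx,g^2x$. Then $c(x)\gtrsim1$ is equivalent to
$\delta(g^{\pm1}x)\gtrsim\delta(x)$, and $c(x)\gtrsim c(f^kx)$ for
$0\le k\le q_{n+1}$.

At a minimum point $z$ of $\delta$ we have $c(z)\ge1/4$. Hence
$c(g^{-j}z)\gtrsim1$ for $j=1,2,3$, and $[g^{-3}z,z]$ has length
$\lesssim\min\delta$. So every $y\in[g^{-3}z,g^{-1}z]$ has
$\delta(y)\lesssim\min\delta$, and therefore $c(y)\gtrsim1$. By
(\ref{eq:count}), each point enters this arc in fewer than $q_{n+1}$ steps.
Thus $c\gtrsim1$ everywhere, which means $\delta\circ g\asymp\delta$. For
$n=0$ this gives $h_0\asymp|f(I_0)|\asymp h_0^\beta$, so $h_0\asymp1$.

\paragraph{Parts (b) and (c).}
Let $n\le N-2$ and $k=2q_{n+1}$. Put $r_i=\delta_{n+1}(x)/\delta_n(x)$ at
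$x=f^i(0)$. Since $[x,g_{n+1}x]\subset[g_n^{-1}x,x]$, part (a) gives
$r_i\lesssim1$. It also shows that $r_i$ is comparable to the cross-ratio
of the images of $I_{n+1},I_n,g_n(I_n)$ under $f^i$. Hence
$r_j\lesssim r_i$ for $0\le i\le j\le k$.

At $x=g_{n+1}^2(0)\in[g_n^{-2}(0),0]$, part (a) gives
$\delta_{n+1}(x)\asymp h_{n+1}$ and $\delta_n(x)\lesssim h_n$. So
$r_0\lesssim r_k$. By (\ref{eq:B}), $r_1\asymp r_0^\beta$. Therefore
\[ r_0\lesssim r_k\lesssim r_1\asymp r_0^\beta\;.\]
This forces $r_0\gtrsim1$, and then $r_i\asymp1$ for all $i\le k$.

Every endpoint $x$ of $D_n$ is one of these points $f^i(0)$. An element of
$D_n$ ending at $x$ has the form $[x,g_n^{\pm1}x]$ or
$[x,g_{n+1}^{\pm1}x]$, so its length is comparable to
$\delta_n(x)\asymp\delta_{n+1}(x)$. This proves (b). By the same statement
one level down, the elements of $D_{n+1}$ ending at $x$ are comparable to
$\delta_{n+1}(x)$, which proves (c). \hfill$\Box$

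\end{document}
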